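\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Minimizing cones of codimension two]{Minimizing cones of codimension two from isoparametric focal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two families of non-orientable cones of codimension two that arise as focal sets of isoparametric families. We prove that the real $m\times(m+1)$ matrices of non-maximal rank form an area-minimizing cone modulo $2$, for every $m\ge2$. This is the case left open in the work of Kerckhove and Lawlor on determinantal varieties. We also prove that the real symmetric $n\times n$ matrices whose $i$-th and $(i+1)$-th eigenvalues coincide form an area-minimizing cone modulo $2$, for every $n\ge3$ and every $i$. For $n=3$ these are the focal cones of the Cartan cubic in $\R^5$.
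\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Area-minimizing cones are the models for singularities in the Plateau problem, and deciding whether a given stationary cone is minimizing is a basic question of the regularity theory. In codimension one it can be approached through foliations and barriers \cite{BDG,Lawson}. In higher codimension the maximum principle is lost, and the main tools are calibrations and the curvature criterion of Lawlor \cite{Lawlor}. Non-orientable cones are the least understood. They have to be regarded as chains modulo $2$, and no calibration is available for them.

Many known examples come from isoparametric families. Cartan's cubic polynomials \cite{Cartan} give minimizing hypercones in $\R^{14}$ and $\R^{26}$ \cite{Lawson}. Recently, Carducci and Velichkov \cite{CV} used them to produce a minimizing cone for the Alt--Caffarelli problem in $\R^{26}$. They pass through the cubic to a planar sector, and there they build barriers in the manner of De Silva and Jerison \cite{DJ}. The two sides of the sector, where the coordinates degenerate, correspond to the cones over the \emph{focal submanifolds}. These cones and their analogues in higher rank are the subject of the present paper.

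Tang and Zhang \cite{TZ} proved that cones over focal submanifolds are minimizing, apart from some cases in low dimension. Two of the cases beyond the reach of Lawlor's criterion are the following.
\begin{itemize}
\item The focal cones of the Cartan cubic in $\R^5$, that is, the cones over the Veronese surface. Murdoch \cite{Murdoch} showed that they minimize within a restricted class of competitors. Their minimality modulo $2$ was obtained only recently, by Liu \cite{Liu}.
\item The cone of $2\times3$ matrices of rank at most one. It is a focal cone of the family in $\mathbb S^5$ with four principal curvatures. The other focal cone of this family is a complex quadric, and so it is calibrated.
\end{itemize}

The second cone is the first member of an infinite family. Kerckhove and Lawlor \cite{KL} proved that the real $p\times q$ matrices of rank at most $r$, with $1\le r<p\le q$, form a minimizing cone when $p+q-2r\ge4$. Two families fall outside this range (see also \cite{CJX}). If $p+q-2r=2$, the cone is the hypersurface $\{\det=0\}$. Its singular set has codimension three in it, so it is not minimizing \cite{Federer70}. If $p+q-2r=3$, the cone is non-orientable and has codimension two. To our knowledge, its minimality has remained open since \cite{KL}.

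\subsection{Main results}
Spaces of matrices carry the scalar product $\langle A,B\rangle=\tr(A^TB)$. For $m\ge2$, we set
\begin{equation}\label{def:D}
\DD_m:=\{M\in\R^{m\times(m+1)}:\ \rank M\le m-1\}.
\end{equation}
Our first theorem settles the missing case. The notion of minimality is recalled in Section \ref{sub:chains}.

\begin{theorem}\label{thm:det}
For every $m\ge2$, the cone $\DD_m$ is area-minimizing modulo $2$.
\end{theorem}

Together with \cite{KL}, this shows that a real determinantal variety is minimizing if and only if it is not a hypersurface. For $m=2$, it also settles the last focal cone with four principal curvatures. We do not treat the families with six principal curvatures.

Our second theorem concerns the Cartan cubic in $\R^5$ and its extension to higher rank. Let $\Sym(n)$ be the space of real symmetric $n\times n$ matrices, and $\Sym_0(n)$ the subspace of traceless ones. We order the eigenvalues as $\lambda_1\ge\dots\ge\lambda_n$, and we set
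\begin{equation}\label{def:Sigma}
\Sigma_{n,i}:=\{M\in\Sym(n):\ \lambda_i(M)=\lambda_{i+1}(M)\},\qquad 1\le i\le n-1.
\end{equation}
On $\Sym_0(3)\simeq\R^5$ the Cartan cubic is $P(M)=\sqrt6\,\tr M^3$. The sector of \cite{CV} is the chamber $\{\lambda_1\ge\lambda_2\ge\lambda_3\}$, and its two sides $\{P=\pm|M|^3\}$ are the traceless parts of $\Sigma_{3,2}$ and $\Sigma_{3,1}$. For general $n$, the sets $\Sigma_{n,i}$ correspond to the walls of the chamber. Their regular parts are known to be minimal submanifolds \cite{Kozhasov}.

\begin{theorem}\label{thm:sym}
Let $n\ge3$ and $1\le i\le n-1$. Then $\Sigma_{n,i}$ is area-minimizing modulo $2$ in $\Sym(n)$, and $\Sigma_{n,i}\cap\Sym_0(n)$ is area-minimizing modulo $2$ in $\Sym_0(n)$.
\end{theorem}

The case $n=3$ is the theorem of Liu mentioned above, which we do not use. As far as we know, the result is new for all $n\ge4$. In that range the traceless cones have non-isolated singularities.

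\subsection{Strategy of the proof}
Our argument for $\Sigma_{n,i}$ has two loose parallels with \cite{CV}. We work in the variables supplied by the isoparametric structure, here the eigenvalues, and we reduce minimality to an inequality in one variable, which is checked by an explicit supersolution. The comparison with barriers has no meaning in codimension two. For both families we use a comparison with affine $2$-planes, in which parity plays the role of the maximum principle.

We choose the planes so that almost all of them meet the cone at most once. A competitor must then meet every plane that meets the cone, up to a null set. Averaging over the planes, we find that the cone minimizes an anisotropic area. It remains to show that the integrand of this area is largest on the tangent spaces of the cone.

Proving minimality modulo $2$ by integral geometry is a classical idea; see in particular L\^e \cite{Le} for sub-Grassmannians. Averages over planes of rank-one matrices, like the one in Section \ref{sec:det}, appear in the work of B\"urgisser and Lerario \cite{BL}. What is needed here is the right family of planes and a sharp bound for the integrand.

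\subsubsection{The bound for the integrand}
For $\DD_m$ the bound follows from the arithmetic-geometric mean inequality. For $\Sigma_{n,i}$ it is the main difficulty, since the integrand is the $L^1$ norm of a quartic polynomial in Gaussian variables. We first write the modulus of a $2\times2$ determinant as an average that involves only the logarithm of one entry. The expectation can then be computed, and it becomes a one-dimensional integral depending on the eigenvalues of a single matrix. We bound this integral, uniformly in $n$, by a supersolution of a first-order differential inequality.

\subsection{Structure of the paper}
Section \ref{sec:prel} describes the cones and proves a criterion for minimality. We apply it to $\DD_m$ in Section \ref{sec:det}, and to $\Sigma_{n,i}$ in Section \ref{sec:sym}. The identity for determinants is proved in Appendix \ref{app}.

\subsection{Use of AI}
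This paper was written by an AI system. No step of the proofs relies on numerical computation.

\section{A criterion for minimality}\label{sec:prel}
Throughout this section, $V$ is a Euclidean space of dimension $k+2$. Given $X,Y,A,B\in V$, we write
\[
Z(X,Y;A,B):=\begin{pmatrix}\langle X,A\rangle&\langle X,B\rangle\\ \langle Y,A\rangle&\langle Y,B\rangle\end{pmatrix}.
\]
If $(X,Y)$ is a random pair of vectors of $V$, we set
\begin{equation}\label{def:I}
I(A,B):=\E\,|\det Z(X,Y;A,B)|.
\end{equation}
For an orthonormal pair $A,B$, this number depends only on the plane that they span. Our goal is the following criterion.

\begin{proposition}\label{prop:criterion}
Let $\Sigma\subset V$ be a closed semialgebraic cone of dimension $k$, which is a cycle modulo $2$. Let $(X,Y)$ be a random pair of linearly independent vectors of $V$, and let $\Pi$ be their span. Assume that:
\begin{itemize}
\item[(i)] almost surely, for almost every $M\in V$, the plane $M+\Pi$ contains at most one point of $\Sigma$;
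\item[(ii)] there is $\kappa\in(0,\infty)$ such that $I(A,B)\le\kappa$ for every orthonormal pair $A,B$, with equality on the normal plane of $\Sigma$ at $\HH^k$-almost every point.
\end{itemize}
Then $\Sigma$ is area-minimizing modulo $2$.
\end{proposition}

\subsection{Chains modulo $2$}\label{sub:chains}
We use the following standard facts, for which we refer to \cite[4.2.26]{Federer}.

A compactly supported rectifiable $k$-chain modulo $2$ is identified, up to null sets, with a bounded countably $k$-rectifiable set of finite measure. Its mass is the $\HH^k$ measure of this set, and the sum of two chains is their symmetric difference. If $\pi:V\to\R^k$ is linear, then $\pi_\#T$ is the set of points having an odd number of preimages in $T$, and $\pi_\#$ commutes with the boundary. A compactly supported $k$-cycle in $\R^k$ is zero. Finally, a flat $(k-1)$-chain modulo $2$ whose support is $\HH^{k-1}$-null is zero.

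A $k$-dimensional cone $\Sigma$ without boundary is \emph{area-minimizing modulo $2$} if
\[
\HH^k(\Sigma\cap B_R)\le\HH^k(T)
\]
for every $R>0$ and every compactly supported rectifiable chain $T$ with $\partial T=\partial(\Sigma\cap B_R)$ modulo $2$. No orientability or symmetry is required of $T$.

\subsection{The normal planes of the cones}
For a subspace $E\subset\R^n$, we denote by $\Sym(E)$ the symmetric matrices with range in $E$, and by $\Sym_0(E)$ the traceless ones among them.

\begin{lemma}\label{lemma:normal}
The sets $\DD_m$, $\Sigma_{n,i}$ and $\Sigma_{n,i}\cap\Sym_0(n)$ are closed semialgebraic cones of codimension two, and they are cycles modulo $2$. Moreover, the following hold.
\begin{itemize}
\item[(a)] At almost every $M\in\DD_m$, the normal plane is $\{u_0\ell^T:\ell\in\ker M\}$, where $u_0$ is a unit vector spanning $\ker M^T$.
\item[(b)] At almost every point $M$ of $\Sigma_{n,i}$, or of $\Sigma_{n,i}\cap\Sym_0(n)$, the eigenspace $E$ of $\lambda_i(M)$ has dimension two and the normal plane is $\Sym_0(E)$.
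\end{itemize}
\end{lemma}

\begin{proof}
The matrices of rank $m-1$ form a submanifold of codimension two. Its tangent space at $M$ is $\{H:H(\ker M)\subset\operatorname{im}M\}$, whose orthogonal complement is the plane in (a). The matrices of smaller rank form a closed set of codimension six.

Let now $M\in\Sigma_{n,i}$, and suppose that $\lambda_i(M)$ has multiplicity exactly two. For $M'$ near $M$, the sum of the eigenspaces of $\lambda_i(M')$ and $\lambda_{i+1}(M')$ has a smooth orthonormal frame $W=W(M')\in\R^{n\times2}$. Locally, $\Sigma_{n,i}$ is the zero set of the traceless part of $W^TM'W$. Since $MW=\lambda_i(M)W$ at $M$ and $W^TW$ is constant, the differential of this map at $M$ sends $H$ to the traceless part of $W^THW$. It is surjective, and this gives the normal plane in (b).

The matrices with an eigenvalue of multiplicity at least three are parametrized by a $3$-plane, a number, and a symmetric matrix on the orthogonal complement of the $3$-plane. Hence they form a closed set of codimension five. All these sets are invariant under the addition of multiples of the identity, so the same conclusions hold in $\Sym_0(n)$.

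In each case the boundary of the cone is supported in a set of dimension at most $k-3$, and therefore it vanishes.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Set $S:=\Sigma\cap B_R$, and let $T$ be a competitor. Fix a pair $(X,Y)$ for which the property in (i) holds, and let $\pi$ be the orthogonal projection onto $\Pi^\perp\simeq\R^k$.

The chain $\pi_\#(S+T)$ is a compactly supported $k$-cycle in $\R^k$, so it is zero. Hence, for almost every $z\in\Pi^\perp$, the sets $S\cap\pi^{-1}(z)$ and $T\cap\pi^{-1}(z)$ are finite and their cardinalities have the same parity. By (i), the first cardinality is $0$ or $1$. It follows that
\begin{equation}\label{eq:count}
\#\big(S\cap\pi^{-1}(z)\big)\le\#\big(T\cap\pi^{-1}(z)\big)\quad\text{for almost every }z\in\Pi^\perp.
\end{equation}

Consider a $k$-plane whose orthogonal complement has the orthonormal basis $A,B$. The Jacobian of $\pi$ on this $k$-plane is $|\det Z(X,Y;A,B)|/|X\wedge Y|$. We integrate \eqref{eq:count} in $z$, apply the area formula and multiply by $|X\wedge Y|$. This gives
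\[
\int_S|\det Z(X,Y;A_p,B_p)|\,d\HH^k(p)\le\int_T|\det Z(X,Y;A_p,B_p)|\,d\HH^k(p),
\]
where $A_p,B_p$ is an orthonormal basis of the approximate normal plane at $p$. Taking the expectation and using (ii), we obtain $\kappa\,\HH^k(S)\le\kappa\,\HH^k(T)$.
\end{proof}

\section{Minimality of \texorpdfstring{$\DD_m$}{Dm}}\label{sec:det}
Let $u$ be uniformly distributed on $\mathbb S^{m-1}$, and let $g_1,g_2$ be standard Gaussian vectors in $\R^{m+1}$, the three being independent. In this section we take
\[
X:=ug_1^T,\qquad Y:=ug_2^T,
\]
and we prove the following statement.

\begin{proposition}\label{prop:det}
The cone $\DD_m$ and the pair $(X,Y)$ satisfy conditions (i) and (ii) of Proposition \ref{prop:criterion}, with $\kappa=1/m$.
\end{proposition}

\begin{proof}
Almost surely, $K:=\operatorname{span}(g_1,g_2)$ is a plane. After a rotation of $\R^m$ we may assume that $u=e_1$. Then $M+\Pi$ consists of the matrices obtained by adding a vector $\ell\in K$ to the first row $M_1$ of $M$.

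For almost every $M$, the other $m-1$ rows span a subspace $L$ of dimension $m-1$ with $L\oplus K=\R^{m+1}$. The perturbed matrix lies in $\DD_m$ if and only if $M_1+\ell\in L$, and this happens for exactly one $\ell\in K$. This proves (i).

Next, we have $\langle X,A\rangle=\langle g_1,A^Tu\rangle$, and similarly for the other entries of $Z$. Thus, conditionally on $u$, the variable $|\det Z|$ is distributed as $|A^Tu\wedge B^Tu|$ times the modulus of the determinant of a standard Gaussian $2\times2$ matrix. The latter has expectation $\sqrt{\pi/2}\cdot\sqrt{2/\pi}=1$. For orthonormal $A,B$, we get
\begin{equation}\label{eq:amgm}
I(A,B)=\E\,|A^Tu\wedge B^Tu|\le\frac12\,\E\big(|A^Tu|^2+|B^Tu|^2\big)=\frac1m.
\end{equation}
By Lemma \ref{lemma:normal}, a normal plane has a basis $A=u_0\ell_1^T$, $B=u_0\ell_2^T$, with $\ell_1,\ell_2$ orthonormal. The vectors $A^Tu=\langle u,u_0\rangle\ell_1$ and $B^Tu=\langle u,u_0\rangle\ell_2$ are orthogonal and have the same length. Hence equality holds in \eqref{eq:amgm}, and (ii) follows.
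\end{proof}

\section{Minimality of \texorpdfstring{$\Sigma_{n,i}$}{Sigma}}\label{sec:sym}
Let $x,y$ be independent standard Gaussian vectors in $\R^n$. In this section we take
\begin{equation}\label{def:XY}
X:=\tfrac12(xx^T-yy^T),\qquad Y:=\tfrac12(xy^T+yx^T),
\end{equation}
and we prove the following statement.

\begin{proposition}\label{prop:sym}
The cone $\Sigma_{n,i}\subset\Sym(n)$ and the pair \eqref{def:XY} satisfy conditions (i) and (ii) of Proposition \ref{prop:criterion}, with $\kappa=3/2$.
\end{proposition}

\subsection{Intersections with the comparison planes}
We begin with condition (i).

\begin{lemma}\label{lemma:once}
Let $x,y\in\R^n$ be linearly independent, and let $\Pi$ be the span of the matrices \eqref{def:XY}. For almost every $M\in\Sym(n)$, the plane $M+\Pi$ contains at most one point of $\Sigma_{n,i}$.
\end{lemma}

\begin{proof}
Let $F:=\operatorname{span}(x,y)$, and let $G$ be the positive definite endomorphism of $F$ with $\langle Gx,x\rangle=\langle Gy,y\rangle=1$ and $\langle Gx,y\rangle=0$. Then
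\begin{equation}\label{eq:trace}
S\in\Sym(F)\quad\text{and}\quad\tr(GS)=0\qquad\text{for every }S\in\Pi.
\end{equation}

Denote by $M_0$ the compression of $M$ to $F$. Let $d_1\ge\dots\ge d_{n-2}$ be the eigenvalues of the compression of $M$ to $F^\perp$, with orthonormal eigenvectors $f_j$, and let $b_j$ be the projection of $Mf_j$ onto $F$. For almost every $M$, the numbers $d_j$ are distinct and all the vectors $b_j$ are non-zero. We fix such an $M$.

Suppose that $S\in\Pi$ and $\lambda:=\lambda_i(M+S)=\lambda_{i+1}(M+S)$. A vector $\xi+\sum_j\eta_jf_j$, with $\xi\in F$, lies in the kernel of $M+S-\lambda$ if and only if
\begin{equation}\label{eq:eigen}
(M_0+S-\lambda)\xi+\sum_j\eta_jb_j=0,\qquad
\langle b_j,\xi\rangle+(d_j-\lambda)\eta_j=0\quad\text{for every }j.
\end{equation}

We first show that $\lambda$ is none of the $d_j$. If $\lambda=d_j$, then every solution of \eqref{eq:eigen} has $\xi$ on the line $F\cap b_j^\perp$. The kernel has dimension at least two, so there is a non-zero solution with $\xi=0$. The second group of equations gives $\eta_l=0$ for $l\ne j$. The first equation then gives $\eta_jb_j=0$, a contradiction.

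By Cauchy's interlacing theorem, $\lambda_j(M+S)\ge d_j\ge\lambda_{j+2}(M+S)$. Therefore $\lambda\in(d_i,d_{i-1})$, where $d_0:=+\infty$ and $d_{n-1}:=-\infty$. Eliminating the $\eta_j$, we reduce \eqref{eq:eigen} to $(S+R(\lambda))\xi=0$, where
\[
R(\lambda):=M_0-\lambda\,\mathrm{Id}_F-\sum_j\frac{b_jb_j^T}{d_j-\lambda}.
\]
Since the kernel has dimension at least two, $S=-R(\lambda)$, and so $\tr(GR(\lambda))=0$ by \eqref{eq:trace}. The derivative of $R$ is negative definite, so $\tr(GR(\cdot))$ is strictly decreasing on $(d_i,d_{i-1})$. Hence $\lambda$ is uniquely determined, and so is $S$.
\end{proof}

\subsection{Computation of the integrand}
Let $C,D\in\Sym(n)$ have norm one. We denote by $c_1,\dots,c_n$ the eigenvalues of $C$, and by $D_{jl}$ the entries of $D$ in a corresponding orthonormal eigenbasis of $C$. For $s>0$, we set
\[
r_h(s):=\frac1{1+s^2c_h^2},\qquad \chi(s):=\prod_{h=1}^n r_h(s)^{1/2},\qquad k_{jl}(s):=r_j(s)\,r_l(s)\,(1+s^2c_jc_l),
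\]
and
\begin{equation}\label{def:T}
T_{jl}:=\int_0^\infty\chi(s)\Big(\sum_{h=1}^nc_h^2\,r_h(s)-k_{jl}(s)\Big)\frac{ds}s,\qquad
T(C,D):=\sum_{j,l=1}^nD_{jl}^2\,T_{jl}.
\end{equation}
The integrals converge absolutely. Indeed, the term in brackets is bounded, it is $O(s^2)$ at the origin because $\sum_hc_h^2=1$, and $\chi(s)=O(1/s)$ at infinity.

\begin{lemma}\label{lemma:formula}
Let $A,B\in\Sym(n)$ be orthonormal, and set $C_\theta:=A\cos\theta+B\sin\theta$ and $D_\theta:=-A\sin\theta+B\cos\theta$. Then
\[
I(A,B)=1+\frac1{2\pi}\int_0^{2\pi}T(C_\theta,D_\theta)\,d\theta.
\]
\end{lemma}

\begin{proof}
Given $C,D$ of norm one, we write
\[
z:=\langle Y,C\rangle=\langle Cx,y\rangle,\qquad
z':=\langle X,D\rangle=\tfrac12\big(\langle Dx,x\rangle-\langle Dy,y\rangle\big),
\]
so that $\E z^2=\E z'^2=1$. We also set
\[
\Lambda(C,D):=\E\big[(z^2-z'^2)\log|z|\big].
\]
Conditionally on $x$, the variable $z$ is Gaussian with standard deviation $|Cx|$. Moreover, $n^{-1/2}|\langle x,f\rangle|\le|Cx|\le|x|$ for a suitable unit eigenvector $f$ of $C$. Hence $\log|z|$ is bounded in $L^2$, uniformly in $C$. This justifies the uses of Fubini's theorem and of dominated convergence below.

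\smallskip
\emph{Step 1. Reduction to $\Lambda$.} Rotating the pair $(x,y)$ by an angle $t$ preserves its law and rotates the pair $(X,Y)$ by the angle $2t$. Thus the law of $(X,Y)$ is invariant under rotations.

We apply Lemma \ref{lemma:appendix} to $Z=Z(X,Y;A,B)$. For fixed angles $\varphi,\theta$, the pair $(\zeta,\zeta')$ of that lemma has the same law as $(\langle Y,C_\theta\rangle,-\langle X,D_\theta\rangle)$. Each entry of $Z$ has second moment one, so $\E|Z|^2=4$. We conclude that
\begin{equation}\label{eq:step1}
I(A,B)=2-\frac1{2\pi}\int_0^{2\pi}\Lambda(C_\theta,D_\theta)\,d\theta.
\end{equation}

\emph{Step 2. A Fourier representation of $\Lambda$.} For $z\ne0$ and $0<a<b$, we have
\[
\int_a^b\frac{\cos s-\cos(sz)}s\,ds=\int_a^{a|z|}\frac{\cos t}t\,dt-\int_b^{b|z|}\frac{\cos t}t\,dt.
\]
This expression is bounded by $2\big|\log|z|\big|$, and it converges to $\log|z|$ as $a\to0$ and $b\to\infty$. Since $\E(z^2-z'^2)=0$, we get
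\begin{equation}\label{eq:step2}
\Lambda(C,D)=\lim_{a\to0,\ b\to\infty}\int_a^b\E\big[(z'^2-z^2)\cos(sz)\big]\,\frac{ds}s.
\end{equation}

\emph{Step 3. The Gaussian integrals.} In the eigenbasis of $C$ we have $z=\sum_hc_hx_hy_h$. Therefore
\[
\E\,e^{\ii sz}=\chi(s)\qquad\text{and}\qquad\E\big[z^2\cos(sz)\big]=-\chi''(s).
\]
The functional $\E_s[\,\cdot\,]:=\chi(s)^{-1}\E[\,\cdot\;e^{\ii sz}]$ is a centered Gaussian integral with complex covariance, so Wick's formula applies to it. Its only non-zero second moments are
\[
\E_s[x_h^2]=\E_s[y_h^2]=r_h,\qquad\E_s[x_hy_h]=\ii s\,c_hr_h.
\]
In particular $\E_s[z']=0$. Under $\E_s$, both $\langle Dx,x\rangle$ and $\langle Dy,y\rangle$ have variance $2\sum D_{jl}^2r_jr_l$, and their covariance is $-2s^2\sum D_{jl}^2c_jc_lr_jr_l$. It follows that
\[
\E\big[z'^2\cos(sz)\big]=\chi(s)\sum_{j,l}D_{jl}^2\,k_{jl}(s).
\]

We insert these formulas in \eqref{eq:step2}, and we use
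\[
\frac{\chi''}s=\Big(\frac{\chi'}s\Big)'+\frac{\chi'}{s^2},\qquad\frac{\chi'}s=-\chi\sum_hc_h^2r_h.
\]
The function $\chi'/s$ tends to $-1$ at the origin and to $0$ at infinity. Since $\sum D_{jl}^2=1$, we obtain
\[
\Lambda(C,D)=1+\int_0^\infty\chi\Big(\sum_{j,l}D_{jl}^2k_{jl}-\sum_hc_h^2r_h\Big)\frac{ds}s=1-T(C,D).
\]
Together with \eqref{eq:step1}, this proves the lemma.
\end{proof}

\subsection{Construction of the supersolution}
To bound $T_{jl}$, we keep the eigenvalues $c_j$ and $c_l$ as parameters. All the other eigenvalues enter through a single quantity $e$, of which we use only that it lies in a fixed interval. We thus need one function that is a supersolution for all admissible values of $e$.

\begin{lemma}\label{lemma:super}
Let $\alpha,\beta\ge0$ be such that $\varepsilon:=1-\alpha^2-\beta^2\ge0$, and let $\mu:=\alpha\beta$. For $v\ge0$, define
\[
Q(v):=(1+\alpha^2v)(1+\beta^2v),\qquad U(v):=\frac1{(1+\mu v)\sqrt{Q(v)}}.
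\]
Then, for every $v>0$ and every $e\in[0,\varepsilon]$,
\begin{equation}\label{eq:super}
-U'+\frac e2\,U\ \ge\ \frac1{v\sqrt Q}\Big(e+\frac{\mu(1+2\mu)v-\varepsilon}Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set $\delta:=(\alpha-\beta)^2$ and $\omega:=1+\mu v$. Then
\[
\varepsilon+\delta=1-2\mu,\qquad Q=\omega^2+\delta v,\qquad Q'=2\mu\omega+\delta,\qquad\frac{Q-1}v=\mu+\mu\omega+\delta.
\]
In particular $2\mu\le1$ and $Q\ge\omega^2$. Therefore
\[
-Q^{3/2}U'=\frac{\mu Q}{\omega^2}+\frac{Q'}{2\omega}\ge2\mu+\frac\delta{2\omega},\qquad Q^{3/2}U=\frac Q\omega\ge\omega.
\]
After multiplying \eqref{eq:super} by $Q^{3/2}$, it is enough to show that
\[
\Phi(e):=2\mu+\frac\delta{2\omega}+\frac{e\,\omega}2-\frac{eQ-\varepsilon}v-\mu(1+2\mu)\ge0.
\]
The function $\Phi$ is affine, so we only check the endpoints. We have $\Phi(0)\ge\mu(1-2\mu)\ge0$, and
\begin{align*}
\Phi(\varepsilon)&=\mu(1-2\mu-\varepsilon)+\frac{\varepsilon\omega}2(1-2\mu)+\frac\delta{2\omega}-\varepsilon\delta\\
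&=\mu\delta+\frac{\varepsilon^2\omega}2+\delta\Big(\frac{\varepsilon\omega}2+\frac1{2\omega}-\varepsilon\Big).
\end{align*}
The last bracket is at least $\sqrt\varepsilon-\varepsilon\ge0$, and so $\Phi(\varepsilon)\ge0$.
\end{proof}

\begin{lemma}\label{lemma:bound}
For all $C,D\in\Sym(n)$ of norm one, $T(C,D)\le1/2$. Equality holds if $C,D$ is an orthonormal basis of $\Sym_0(E)$ for some $2$-plane $E\subset\R^n$.
\end{lemma}

\begin{proof}
Since $\sum D_{jl}^2=1$, it suffices to prove that $T_{jl}\le1/2$ for all $j,l$. We put $\alpha:=|c_j|$, and we put $\beta:=|c_l|$ if $l\ne j$ and $\beta:=0$ if $l=j$. We use the notation of Lemma \ref{lemma:super}, with $v=s^2$. Define
\[
g(v):=\prod_{h\notin\{j,l\}}(1+c_h^2v)^{-1/2},\qquad
e(v):=-\frac{2g'(v)}{g(v)}=\sum_{h\notin\{j,l\}}\frac{c_h^2}{1+c_h^2v}.
\]
Then $0\le e(v)\le\varepsilon$, and in both cases
\[
\chi=\frac g{\sqrt Q},\qquad
\sum_hc_h^2r_h=e+\frac{1-\varepsilon+2\mu^2v}Q,\qquad
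k_{jl}\ge\frac{1-\mu v}Q.
\]
Using $ds/s=dv/(2v)$, and then \eqref{eq:super} with $e=e(v)$, we find
\[
2T_{jl}\le\int_0^\infty\frac g{v\sqrt Q}\Big(e+\frac{\mu(1+2\mu)v-\varepsilon}Q\Big)dv
\le\int_0^\infty g\Big(\frac e2\,U-U'\Big)dv=-\int_0^\infty(gU)'\,dv.
\]
The last integral is at most $g(0)U(0)=1$, because $gU\ge0$. This proves the inequality.

Suppose now that $C,D$ is an orthonormal basis of $\Sym_0(E)$. The non-zero eigenvalues of $C$ are $c_1=-c_2=1/\sqrt2$, and the only non-zero entries of $D$ are $D_{12}=D_{21}=\pm1/\sqrt2$. In the variable $w=s^2/2$, we obtain
\[
T(C,D)=T_{12}=\int_0^\infty\frac1{1+w}\Big(\frac1{1+w}-\frac{1-w}{(1+w)^2}\Big)\frac{dw}{2w}
=\int_0^\infty\frac{dw}{(1+w)^3}=\frac12.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Proposition \ref{prop:sym}]
Condition (i) is Lemma \ref{lemma:once}. By Lemmas \ref{lemma:formula} and \ref{lemma:bound}, $I(A,B)\le3/2$ for every orthonormal pair, with equality when $A,B$ span some $\Sym_0(E)$. By Lemma \ref{lemma:normal}, almost every normal plane of $\Sigma_{n,i}$ has this form. This is condition (ii).
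\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Apply Proposition \ref{prop:criterion}, whose hypotheses hold by Lemma \ref{lemma:normal} and Proposition \ref{prop:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
The statement in $\Sym(n)$ follows in the same way from Lemma \ref{lemma:normal} and Propositions \ref{prop:criterion} and \ref{prop:sym}.

In $\Sym_0(n)$, we replace $X$ and $Y$ with their traceless parts. These are still linearly independent, since the matrices in $\Pi$ have rank at most two and $n\ge3$. The cone $\Sigma_{n,i}$ and the conditions imposed on $M$ in the proof of Lemma \ref{lemma:once} are invariant under the addition of multiples of the identity. Hence (i) still holds. For traceless $A,B$ the value of $I(A,B)$ is unchanged, and the normal planes are the same, so (ii) holds as well.
\end{proof}

\appendix
\section{An identity for \texorpdfstring{$2\times2$}{2x2} determinants}\label{app}
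We recall the classical expansion of the logarithmic kernel,
\[
\log|\cos\xi-\cos\psi|=-\log2-2\sum_{h\ge1}\frac{\cos(h\xi)\cos(h\psi)}h,
\]
which holds in $L^2(d\xi)$ for every $\psi$. Its first Fourier coefficient gives
\begin{equation}\label{eq:cheb}
\frac1{2\pi}\int_0^{2\pi}a\cos\xi\,\log|a\cos\xi+q|\,d\xi=q\qquad\text{for }a>0\text{ and }|q|\le a.
\end{equation}
We write $e_\theta:=(\cos\theta,\sin\theta)$, and we denote by $|Z|$ the Frobenius norm.

\begin{lemma}\label{lemma:appendix}
Let $Z\neq0$ be a real $2\times2$ matrix, and set
\[
\zeta:=\langle e_\varphi,Ze_\theta\rangle,\qquad\zeta':=\langle e_{\varphi+\pi/2},Ze_{\theta+\pi/2}\rangle.
\]
Then
\[
|\det Z|=\frac12|Z|^2-\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}(\zeta^2-\zeta'^2)\log|\zeta|\,d\varphi\,d\theta.
\]
\end{lemma}

\begin{proof}
Identifying $\R^2$ with $\mathbb C$, we write $Zw=ae^{\ii\xi_0}w+be^{\ii\eta_0}\overline w$ with $a,b\ge0$. Then $\det Z=a^2-b^2$ and $|Z|^2=2(a^2+b^2)$. Moreover, $\zeta=p+q$ and $\zeta'=p-q$, where
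\[
p=a\cos\xi,\qquad q=b\cos\eta,\qquad\xi=\xi_0+\theta-\varphi,\qquad\eta=\eta_0-\theta-\varphi.
\]
If $(\varphi,\theta)$ is uniformly distributed on the torus, then so is $(\xi,\eta)$. We therefore have to compute the average of $4pq\log|p+q|$, which is symmetric in $a$ and $b$.

Suppose that $b\le a$. By \eqref{eq:cheb}, the average in $\xi$ is $4q^2$, and so the full average is $2b^2$. In general it equals $2\min\{a^2,b^2\}$. The identity follows from
\[
|a^2-b^2|=a^2+b^2-2\min\{a^2,b^2\}.\qedhere
\]
\end{proof}

\end{document}
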